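\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rigid Euler sprays and geodesics between shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Pego and Slep\v{c}ev proved that two bounded open sets of equal volume
can be joined, up to an arbitrarily small error in the target, by an Euler
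spray whose action is nearly the squared Wasserstein distance. Their spray
consists of countably many deforming ellipsoids of incompressible fluid.
We give a shorter proof in which nothing deforms: every droplet is a ball
moving at constant velocity, and the pressure is zero. The new ingredient is
a lattice whose cells can follow a given linear flow by translation without
colliding, as one checks by Cramer's rule. A single monotonicity inequality
allows these lattices to be assembled along the Brenier map. It follows that
shape distance equals Wasserstein distance, and that Wasserstein geodesics
between densities bounded by one are weak limits of flows that are both
incompressible and pressureless.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Since the work of Arnold \cite{Arnold}, ideal incompressible flows have been
viewed as geodesics for kinetic energy. Liu, Pego and Slep\v{c}ev \cite{LPS}
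studied this principle for a body of fluid surrounded by vacuum, when only its
initial and final shapes $\Omega_0,\Omega_1\subset\R^d$ are prescribed.
The action is
\begin{equation}\label{e:action}
\calA=\int_0^1\!\!\int_{\R^d}\rho|v|^2\,dx\,dt,
\end{equation}
and a path is admissible if it has the given endpoints and satisfies
\begin{equation}\label{e:cont}
\D_t\rho+\nabla\cdot(\rho v)=0,\qquad \rho_t=\one_{\Omega_t}\quad(0\le t\le1),
\end{equation}
with the equation understood in distributions on $\R^d\times[0,1]$.
The infimum of $\calA$ is the square of the \emph{shape distance}
$d_s(\Omega_0,\Omega_1)$. If arbitrary densities are allowed instead, the
infimum is the square of the Wasserstein distance $d_W$, by the
Benamou--Brenier formula \cite{BB}, \cite[Chap.~8]{AGS}. Hence
\begin{equation}\label{e:lower}
d_s(\Omega_0,\Omega_1)\ge d_W(\Omega_0,\Omega_1).
\end{equation}
Throughout, a set is identified with its characteristic function, and
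$d_\infty$ denotes the $L^\infty$ transport distance.

The smooth critical paths of the action are called \emph{Euler droplets}.
In a droplet, the domain $\Omega_t$ is carried by a velocity $v=\nabla\phi$,
where $\phi$ and the pressure $p$ are smooth up to the boundary and satisfy
\begin{equation}\label{e:droplet}
\Delta\phi=0,\quad \D_t\phi+\tfrac12|\nabla\phi|^2+p=0\quad\text{in }\Omega_t,
\qquad p=0\quad\text{on }\D\Omega_t .
\end{equation}
An \emph{Euler spray} is a countable family of droplets whose domains in
$\R^d\times[0,1]$ are pairwise disjoint and have bounded union
\cite[Definitions~3.1 and~4.1]{LPS}. The main theorem of \cite{LPS} says that
such sprays come arbitrarily close to any target at nearly the Wasserstein
cost. Our purpose is to prove this theorem using only the most trivial
solutions of \eqref{e:droplet}.

\subsection{Main results}
Call a spray \emph{rigid} if each of its droplets is a ball that translates
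at constant velocity, with $p=0$. With the word ``rigid'' deleted, the
following is Theorem~1.1 of \cite{LPS}.

\begin{theorem}\label{t:main}
Suppose the bounded open sets $\Omega_0,\Omega_1\subset\R^d$ have the same
volume, and let $\eps>0$. Then some rigid Euler spray carries almost all of
$\Omega_0$ onto an open set $\Omega_1^\eps$, with action $\calA^\eps$, in such
a way that
\[
d_\infty(\Omega_1,\Omega_1^\eps)<\eps,\qquad
d_s(\Omega_0,\Omega_1^\eps)^2\le\calA^\eps\le d_W(\Omega_0,\Omega_1)^2+\eps .
\]
\end{theorem}

As in \cite{LPS}, we cover the source by small balls on which the Brenier map
is nearly affine, and make room by moving their centers slightly apart.
In \cite{LPS} each ball is then deformed into an ellipsoid. This requires
constructing ellipsoidal solutions of \eqref{e:droplet} from geodesics on the
surface $a_1\cdots a_d=\mathrm{const}$, showing that they stay inside the
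corresponding Wasserstein ellipsoids, and estimating their action
\cite[\S\S3.3--3.5, 4.2]{LPS}. The ellipsoids are kept apart by a continuation
argument for the inverse of a subgradient \cite[\S4.1.1, Appendix~A]{LPS}.

We cut each ball into lattice cells and translate the cells. Lemma~\ref{l:lattice}
shows that this can be done without collisions, and it replaces the whole
analysis of ellipsoids. Cells from different balls are kept apart by the
one-line inequality \eqref{e:apart}, which replaces the continuation argument.
All particles move on straight lines, so the action bound is just the triangle
inequality in $L^2$. The only substantial results used are the theorems of
Brenier, Alexandrov and Vitali, which \cite{LPS} uses as well.

The proof of Theorem~\ref{t:main} is complete at the end of
section~\ref{s:spray}. We also derive rigid versions of Theorems~1.2, 1.3
and~1.5 of \cite{LPS}. In both statements below,
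$\rho_0,\rho_1\colon\R^d\to[0,1]$ are measurable, compactly supported, and of
the same positive mass.

\begin{theorem}\label{t:dist}
Let $\eps>0$.
\begin{itemize}
\item[(a)] Some rigid spray of action at most $d_W(\rho_0,\rho_1)^2+\eps$ joins
open sets $\Omega_0,\Omega_1$ with
$d_\infty(\rho_0,\Omega_0)+d_\infty(\rho_1,\Omega_1)<\eps$.
\item[(b)] Some countable concatenation of rigid sprays on $0<t<1$, of action at
most $d_W(\rho_0,\rho_1)^2+\eps$, tends in $d_W$ to $\rho_0$ as $t\to0$ and to
$\rho_1$ as $t\to1$.
\end{itemize}
Consequently $d_s=d_W$ for bounded measurable sets of equal volume.
\end{theorem}

\begin{theorem}\label{t:limit}
Let $(\rho,v)$ be the Wasserstein geodesic from $\rho_0$ to $\rho_1$.
There are rigid sprays $(\rho^k,v^k)$ such that
\[
(\rho^k,\ \rho^kv^k,\ \rho^kv^k\otimes v^k)\longrightarrow
(\rho,\ \rho v,\ \rho v\otimes v)
\quad\text{weak-$\star$ in }L^\infty(\R^d\times[0,1]).
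\]
The sprays and their limit are all weak solutions of the pressureless Euler system
\begin{equation}\label{e:euler}
\D_t\rho+\nabla\cdot(\rho v)=0,\qquad
\D_t(\rho v)+\nabla\cdot(\rho v\otimes v)=0 .
\end{equation}
\end{theorem}

We do not address the conjecture in \cite[\S7.2]{LPS} that a single spray can
reach the target exactly.

\subsection{Related work on rigid and collision-free transport}
The closest earlier proof is that of \cite{LPS}. From it we take the Vitali
covering by balls centered at points of differentiability, the idea of
spreading the centers, and the approximation and concatenation scheme of
section~\ref{s:dist}.

Liu and Pego \cite{LP} study bodies that break into countably many translating
pieces, including packings by balls. Their velocities are gradients of
continuous potentials. For a convex body with finitely many pieces, they show
that absence of collisions forces the potential to be convex, and then no two
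particles approach each other. A Brenier map, however, generally compresses in
some directions. Our cells achieve such compression by sliding along one
another, which a continuous potential does not allow.

Nurbekyan, Iannantuono and Oberman \cite{NIO} characterize the maps whose
straight particle paths do not collide, and construct examples by repeated
bisection. Their maps need not be piecewise translations, and their near
optimality is a numerical observation.

Lemma~\ref{l:lattice} combines familiar devices: the companion form of a matrix,
rank-one lamination \cite{Muller}, and the triangular lattice tilings by cubes
that appear in the Minkowski--Haj\'os theorem \cite{Hajos}. We know of no
earlier occurrence of the lemma itself, or of the fact that rigid sprays suffice
in Theorem~\ref{t:main}.

\subsection{Plan}
Section~\ref{s:prelim} states the classical results that we use.
Section~\ref{s:rigid} treats linear flows, and section~\ref{s:spray} proves
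Theorem~\ref{t:main}. Theorems~\ref{t:dist} and~\ref{t:limit} are deduced in
sections~\ref{s:dist} and~\ref{s:limit}.

\section{Preliminaries: the Brenier map of an open shape}\label{s:prelim}

For compactly supported densities $\rho_0,\rho_1$ of mass $m$, the quantities
$d_W(\rho_0,\rho_1)$ and $d_\infty(\rho_0,\rho_1)$ are the infima, over couplings
$\pi(dz,dy)$ of $\rho_0$ and $\rho_1$, of the norm of $y-z$ in $L^2(\pi)$ and
$L^\infty(\pi)$ respectively. Thus $d_W\le\sqrt m\,d_\infty$. For any map or
matrix $S$ we write
\[
S_t=(1-t)\id+tS,\qquad 0\le t\le1 .
\]

\emph{Brenier's theorem} \cite{Brenier}, \cite[Thm.~2.12]{V03}.
There is a convex function $\psi\colon\R^d\to\R$ such that $\nabla\psi$ pushes
$\rho_0$ forward to $\rho_1$, and $(\id,\nabla\psi)_\sharp\rho_0$ is the unique
optimal coupling for $d_W$.

Choose $T(x)\in\D\psi(x)$ for every $x\in\R^d$. Then $T=\nabla\psi$ a.e., and
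$T$ is monotone:
\begin{equation}\label{e:mono}
(T(y)-T(y'))\cdot(y-y')\ge0\qquad\text{for all }y,y'.
\end{equation}

\emph{Alexandrov's theorem} \cite{Mignot}, \cite[Thm.~14.25]{V09}.
For a.e.\ $x_0$ there is a symmetric positive semidefinite matrix $A$ such that,
for any such choice of $T$,
\begin{equation}\label{e:alex}
T(x_0+\xi)=T(x_0)+A\xi+o(|\xi|)\qquad\text{as }\xi\to0 .
\end{equation}
We call these points $x_0$ \emph{regular}.

\emph{Vitali's theorem} \cite[Thm.~2.2]{Mattila}.
If every point of $E\subset\R^d$ is the center of arbitrarily small balls from a
given family, then countably many pairwise disjoint balls of the family cover
almost all of $E$.

In place of the Jacobian equation for $T$ \cite{McCann}, we need only its
easy half.

\begin{lemma}\label{l:det}
Let $\rho_0=\one_{\Omega_0}$ with $\Omega_0$ open, and let $\rho_1\le1$.
Then $\det A\ge1$ at every regular point $x_0\in\Omega_0$.
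\end{lemma}

\begin{proof}
Let $K$ be the closed unit ball and let $s>0$. For small $r$, the ball $x_0+rK$
lies in $\Omega_0$, and $T$ maps it into $T(x_0)+r(AK+sK)$ by \eqref{e:alex}.
Since $T_\sharp\rho_0=\rho_1\le1$, this gives $|K|\le|AK+sK|$. Let $s\to0$.
\end{proof}

\section{Rigid droplets and linear flows}\label{s:rigid}

\subsection{Translating droplets}\label{ss:drop}
For any ball $B$ and vector $b$, the domains $B+tb$ form an Euler droplet, with
\begin{equation}\label{e:translate}
\phi=b\cdot x-\tfrac12|b|^2t,\qquad p=0 .
\end{equation}
So the construction of a rigid spray is purely a packing problem.

\begin{definition}
A \emph{rigid transport} on an open set $U$ is a map $S$, defined on an open
subset of full measure in $U$, such that $S-\id$ is locally constant and $S_t$
is injective for every $t\in[0,1]$.
\end{definition}

A bounded rigid transport $S$ on a bounded open set $U$ yields a rigid spray.
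Indeed, Vitali's theorem provides disjoint open balls $B_n$, with closures in
the domain of $S$, that cover almost all of $U$. On $B_n$ the map $S-\id$ is a
constant $b_n$, and the droplets $B_n+tb_n=S_t(B_n)$ are disjoint at each time.
The maps $S_t$ preserve measure, so the density $\rho$ and velocity $v$ of the
spray satisfy
\begin{equation}\label{e:lagr}
\int_{\R^d}\rho_t(x)\,f\bigl(x,v(x,t)\bigr)\,dx
=\int_U f\bigl(S_t(z),S(z)-z\bigr)\,dz
\end{equation}
for continuous $f$. Taking $f(x,w)=q(x,t)$ and $f(x,w)=q(x,t)w$ for a test
function $q$, and differentiating in $t$, we obtain \eqref{e:euler} in the weak
sense. In particular the spray is an admissible path, and its action is
\begin{equation}\label{e:cost}
\calA=\int_U|S(z)-z|^2\,dz .
\end{equation}

\subsection{Lattice approximation of a linear flow}

\begin{lemma}\label{l:lattice}
Let $H$ be a real $d\times d$ matrix with $d$ distinct positive eigenvalues and
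$\det H>1$. For every $\eta>0$ there is a rigid transport $R$ on $\R^d$ with
$|R(x)-Hx|\le\eta$ throughout its domain.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1]$ with $d\delta\le\log\det H$. Each eigenvalue $h$ satisfies
$1-t+th\ge h^t$, so
\begin{equation}\label{e:detH}
\det H_t\ge(\det H)^t\ge1+dt\delta,\qquad 0\le t\le1 .
\end{equation}
Let $e_1$ be a sum of $d$ independent eigenvectors of $H$, and put
$e_{j+1}=\delta^{-1}(H-I)e_j$ for $j<d$. Because the eigenvalues are distinct,
Vandermonde's determinant shows that $e_1,\dots,e_d$ is a basis. We take all
coordinates and determinants in this basis. By construction,
\begin{equation}\label{e:shear}
H_te_j=e_j+t\delta e_{j+1}\qquad(j<d).
\end{equation}
Let $P$ be the open cell of points with all coordinates in $(0,1)$. After
multiplying $e_1$ by a small number, we have $|(H-I)u|\le\eta$ for $u\in P$.
For $k$ with integer coordinates and $u\in P$, define
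\[
R(k+u)=Hk+u,\qquad\text{so that}\qquad R_t(k+u)=H_tk+u .
\]
Then $R-\id$ is constant on each cell $k+P$, and $|R(x)-Hx|\le\eta$.

Suppose $R_t(k+u)=R_t(k'+u')$. Then $H_tn=w$, where $n=k-k'$ has integer
coordinates and $w=u'-u$ has coordinates $|w_j|<1$. By \eqref{e:shear}, we have
$e_j\equiv(-t\delta)^{d-j}e_d$ modulo the span of $H_te_1,\dots,H_te_{d-1}$.
Cramer's rule therefore gives
\[
n_d\det H_t=\det(H_te_1,\dots,H_te_{d-1},w)=\sum_{j=1}^d(-t\delta)^{d-j}w_j .
\]
The sum has absolute value less than $1+dt\delta$, so $n_d=0$ by \eqref{e:detH}.
If $n$ had a first nonzero coordinate $n_j$, then \eqref{e:shear} would give
$w_j=n_j$, contrary to $|w_j|<1$. Hence $n=0$ and $w=0$, and $R_t$ is injective.
\end{proof}

\begin{remark}
The cells with a given value of $k_d$ form a layer. Within a layer they slide
past one another, following the shear \eqref{e:shear}. Sliding roughens the
layer by an amount of order $t\delta$, and the volume gain \eqref{e:detH} opens
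gaps between the layers that are wide enough to absorb this.
\end{remark}

\section{Euler sprays}\label{s:spray}

\subsection{Approximating the Brenier map by a rigid transport}

\begin{proposition}\label{p:approx}
Let $\Omega_0$ be bounded and open, let $\rho_1\colon\R^d\to[0,1]$ be measurable
with compact support and mass $|\Omega_0|$, and let $T$ be the Brenier map from
$\one_{\Omega_0}$ to $\rho_1$. For every $\eta>0$ there is a rigid transport $S$
on $\Omega_0$ with $|S-T|\le\eta$.
\end{proposition}

Suppose $\Omega_0\subset B(0,L)$, and set
\[
\sigma=\min\{1,\eta/(3L)\},\qquad F=T+\sigma\id .
\]
Since $F_t=(1-t+t\sigma)\id+tT$, monotonicity \eqref{e:mono} gives
\begin{equation}\label{e:expand}
|F_t(y)-F_t(y')|\ge\sigma|y-y'|,\qquad 0\le t\le1 .
\end{equation}
We first work in one small ball.

\begin{lemma}\label{l:local}
Let $x_0\in\Omega_0$ be regular. For all small $r>0$ there is a rigid transport
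$S$ on $B=B(x_0,r)$ such that
\begin{itemize}
\item[(i)] $|S-F|\le2\sigma r$;
\item[(ii)] for each $x$ in the domain of $S$ and each $t\in[0,1]$, some $y\in B$
satisfies
\[
|S_t(x)-F_t(y)|<\sigma\dist(y,\D B).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The derivative of $F$ at $x_0$ is $M=A+\sigma I$. Let $\mu_1,\dots,\mu_d$ be its
eigenvalues. Choose a symmetric matrix $H$, diagonal in an orthonormal eigenbasis
of $M$, with distinct eigenvalues $h_j\in(\mu_j-\sigma,\mu_j)$. These are
positive, and $\det H>\det A\ge1$ by Lemma~\ref{l:det}. The symmetric matrix
$M_t^{-1}H_t$ has the positive eigenvalues $1-t(\mu_j-h_j)/(1-t+t\mu_j)$, so
\begin{equation}\label{e:contract}
\|M_t^{-1}H_t\|\le1-ct,\qquad
c=\min_j\frac{\mu_j-h_j}{1+\mu_j}\in(0,1).
\end{equation}
Take $r$ so small that $|F(x_0+\zeta)-F(x_0)-M\zeta|\le\frac12\sigma cr$ for
$|\zeta|<r$. Let $R$ be given by Lemma~\ref{l:lattice} with tolerance
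$\frac12\sigma cr$, and define a rigid transport on $B$ by
\[
S(x_0+\xi)=F(x_0)+R(\xi).
\]
For $x=x_0+\xi$ in its domain and $y=x_0+\zeta\in B$, we then have
\begin{equation}\label{e:errors}
|S_t(x)-F_t(x_0)-H_t\xi|\le\tfrac12\sigma ctr,\qquad
|F_t(y)-F_t(x_0)-M_t\zeta|\le\tfrac12\sigma ctr .
\end{equation}
For (i), take $t=1$ and $\zeta=\xi$, and use $\|M-H\|\le\sigma$.
For (ii), take $\zeta=M_t^{-1}H_t\xi$. Then $|\zeta|<(1-ct)r$ by
\eqref{e:contract}, so $y\in B$ and $\dist(y,\D B)>ctr$, while
\eqref{e:errors} gives $|S_t(x)-F_t(y)|\le\sigma ctr$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:approx}]
By Vitali's theorem, almost all of $\Omega_0$ is covered by disjoint balls
$B_i\subset\Omega_0$ to which Lemma~\ref{l:local} applies. Define $S$ on each
$B_i$ by that lemma. The radii are at most $L$, so (i) gives
$|S-T|\le3\sigma L\le\eta$.

It remains to exclude a collision $S_t(x)=S_t(x')$ with $x\in B_i$, $x'\in B_j$
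and $i\ne j$. Given one, choose $y\in B_i$ and $y'\in B_j$ as in (ii).
By \eqref{e:expand}, and because the two balls are disjoint,
\begin{equation}\label{e:apart}
\sigma|y-y'|\le|F_t(y)-F_t(y')|
<\sigma\dist(y,\D B_i)+\sigma\dist(y',\D B_j)\le\sigma|y-y'| .
\end{equation}
This is impossible.
\end{proof}

\subsection{Action of the spray and proof of Theorem~\ref{t:main}}
Let $S$ be given by Proposition~\ref{p:approx}, and write $m=|\Omega_0|$.
The associated rigid spray of subsection~\ref{ss:drop} carries almost all of
$\Omega_0$ onto a bounded open set $\Omega'$. The map $T\circ S^{-1}$ pushes
$\one_{\Omega'}$ forward to $\rho_1$ and moves no point farther than $\eta$.
Also $\|T-\id\|_{L^2(\Omega_0)}=d_W(\Omega_0,\rho_1)$. Hence, by \eqref{e:cost}
and the triangle inequality in $L^2(\Omega_0)$,
\begin{equation}\label{e:key}
d_\infty(\Omega',\rho_1)\le\eta,\qquad
\sqrt{\calA}\le d_W(\Omega_0,\rho_1)+\eta\sqrt m .
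\end{equation}
Now take $\rho_1=\one_{\Omega_1}$ and $\eta$ small, and put
$\Omega_1^\eps=\Omega'$. The remaining inequality
$d_s(\Omega_0,\Omega_1^\eps)^2\le\calA$ holds because the spray is an admissible
path. This proves Theorem~\ref{t:main}. \qed

\section{Equality of the shape and Wasserstein distances}\label{s:dist}

\begin{proof}[Proof of Theorem~\ref{t:dist}]
Let $m$ be the common mass and let $\eta>0$. Divide $\R^d$ into cubes $C$ of
diameter $\eta$, and inside each take an open cube of volume $\int_C\rho_0$
(empty if this is zero). The union $\Omega_0$ of these is bounded and open, and
$d_\infty(\rho_0,\Omega_0)\le\eta$. By \eqref{e:key}, a rigid spray joins
$\Omega_0$ to an open set $\Omega_1$ with $d_\infty(\rho_1,\Omega_1)\le\eta$ and
$\sqrt\calA\le d_W(\rho_0,\rho_1)+2\eta\sqrt m$. For small $\eta$ this is (a).

For (b), put $U_0=\Omega_0$, and for $k\ge0$ apply \eqref{e:key} with source
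$U_k$, target $\rho_1$ and tolerance $2^{-k}\eta$. This gives a spray from $U_k$
to an open set $U_{k+1}$ with $d_W(U_{k+1},\rho_1)\le2^{-k}\eta\sqrt m$. Its
action is at most $\ell_k^2$, where
\[
\ell_k=d_W(U_k,\rho_1)+2^{-k}\eta\sqrt m,\qquad
\sum_{k\ge0}\ell_k\le d_W(\Omega_0,\rho_1)+4\eta\sqrt m .
\]
During the $k$th spray the density stays within $d_W$-distance $\ell_k$ of
$\one_{U_k}$, so the chain of sprays converges to $\rho_1$.

Construct a second chain in the same way from $\Omega_0$ toward $\rho_0$, reverse
it in time, and place it before the first. Index the combined chain by
$k\in\mathbb Z$. Its numbers $\ell_k$ have sum
$\Lambda\le d_W(\rho_0,\rho_1)+10\eta\sqrt m$. Run the $k$th spray on a time
interval of length $\ell_k/\Lambda$, which multiplies its action by
$\Lambda/\ell_k$. These intervals fill $(0,1)$, and the total action is at most
$\sum_k\Lambda\ell_k=\Lambda^2$. For small $\eta$ this is (b).

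The weak continuity equation holds for this path on each compact subinterval of
$(0,1)$. It extends to $[0,1]$ because the densities converge at the endpoints
and $\rho v$ is integrable. So when $\rho_0,\rho_1$ are characteristic functions
the path is admissible, and $d_s\le d_W$. The reverse inequality is
\eqref{e:lower}.
\end{proof}

\section{Weak limits of rigid sprays}\label{s:limit}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Take the sprays of Theorem~\ref{t:dist}(a) with $\eps=1/k$, and let $S^k$ be their
rigid transports, with sources $\Omega_0^k$. The couplings
$\pi^k=(\id,S^k)_\sharp\one_{\Omega_0^k}$ are supported in a fixed compact set.
Their marginals converge to $\rho_0$ and $\rho_1$, and by \eqref{e:cost} their
costs are at most $d_W(\rho_0,\rho_1)^2+1/k$. Every weak limit point is therefore
optimal, and uniqueness gives $\pi^k\to(\id,T)_\sharp\rho_0$.

The Wasserstein geodesic is defined by $\rho_t=(T_t)_\sharp\rho_0$ and
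$v(T_t(z),t)=T(z)-z$. Thus, for continuous $f$ and each $t\in[0,1]$,
\eqref{e:lagr} yields
\[
\int\rho^k_t\,f(x,v^k)\,dx=\int f\bigl((1-t)z+ty,\,y-z\bigr)\,d\pi^k(z,y)
\longrightarrow\int\rho_t\,f(x,v)\,dx .
\]
Take $f(x,w)$ to be a test function times $1$, $w$ or $w\otimes w$, and integrate
in $t$. Since $\rho^k$ and $\rho^kv^k$ are uniformly bounded, we obtain the
asserted weak-$\star$ convergence. Each spray solves \eqref{e:euler} by
subsection~\ref{ss:drop}, and every term of the weak formulation, including
those at $t=0$ and $t=1$, passes to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS}
{\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Gradient flows in metric spaces
and in the space of probability measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Arnold}
{\sc V.~Arnold}, {\em Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de
dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits},
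Ann. Inst. Fourier (Grenoble), 16 (1966), pp.~319--361.

\bibitem{BB}
{\sc J.-D. Benamou and Y.~Brenier}, {\em A computational fluid mechanics solution
to the Monge--Kantorovich mass transfer problem}, Numer. Math., 84 (2000),
pp.~375--393.

\bibitem{Brenier}
{\sc Y.~Brenier}, {\em Polar factorization and monotone rearrangement of
vector-valued functions}, Comm. Pure Appl. Math., 44 (1991), pp.~375--417.

\bibitem{Hajos}
{\sc G.~Haj\'os}, {\em \"Uber einfache und mehrfache Bedeckung des
$n$-dimensionalen Raumes mit einem W\"urfelgitter}, Math. Z., 47 (1942),
pp.~427--467.

\bibitem{LP}
{\sc J.-G. Liu and R.~L. Pego}, {\em Rigidly breaking potential flows and a
countable Alexandrov theorem for polytopes}, arXiv:2411.05606.

\bibitem{LPS}
{\sc J.-G. Liu, R.~L. Pego, and D.~Slep\v{c}ev}, {\em Least action principles for
incompressible flows and geodesics between shapes}, Calc. Var. Partial
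Differential Equations, 58 (2019), article 179. Numbering refers to the revised
preprint of this title, arXiv:1604.03387.

\bibitem{Mattila}
{\sc P.~Mattila}, {\em Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, Cambridge, 1995.

\bibitem{McCann}
{\sc R.~J. McCann}, {\em A convexity principle for interacting gases},
Adv. Math., 128 (1997), pp.~153--179.

\bibitem{Mignot}
{\sc F.~Mignot}, {\em Contr\^ole dans les in\'equations variationelles
elliptiques}, J. Functional Analysis, 22 (1976), pp.~130--185.

\bibitem{Muller}
{\sc S.~M\"uller}, {\em Variational models for microstructure and phase
transitions}, in Calculus of variations and geometric evolution problems,
Lecture Notes in Math. 1713, Springer, Berlin, 1999, pp.~85--210.

\bibitem{NIO}
{\sc L.~Nurbekyan, A.~Iannantuono, and A.~M. Oberman}, {\em No-collision
transportation maps}, arXiv:1912.02317.

\bibitem{V03}
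{\sc C.~Villani}, {\em Topics in optimal transportation}, American Mathematical
Society, Providence, RI, 2003.

\bibitem{V09}
{\sc C.~Villani}, {\em Optimal transport: old and new}, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
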